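\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage[textwidth=15cm,textheight=22cm,hcentering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\M}{\mathrm{M}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
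\newcommand{\spe}{\mathrm{sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bC}{\overline{C}}
\newcommand{\bD}{\overline{D}}

\title{Motivic stability for configuration spaces of the line by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the integral motivic cohomology of the schemes of square-free monic polynomials over $\Spec(\Z)$ stabilizes in Arnol'd's range. This theorem was stated by Horel, whose proof contains an error. Our argument rests on a dimension count. It uses neither mixed Tate motives nor any stability theorem from topology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sequence of spaces is homologically stable if its homology is eventually constant in each degree. One of the oldest examples is given by the spaces of unordered configurations of $n$ points in the plane, which classify the braid groups $B_n$.

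\begin{theo*}[Arnol'd, \cite{arnold}]
Let $n\geq 2$ and $i<\lfloor n/2\rfloor+2$. Then the restriction map $\H^i(B_{n+1},\Z)\to\H^i(B_n,\Z)$ is bijective.
\end{theo*}

These spaces have a model over the integers, namely the open subscheme $C_n\subset\A^n$ of monic polynomials of degree $n$ without multiple roots. Let $\M(C_n)$ be its motive in Spitzweck's category $\DM(\Z)$. Its motivic cohomology groups are
\[\H^i(C_n,\Z(q))=\Hom(\M(C_n),\Z(q)[i]).\]
We construct stabilization maps $s:\M(C_n)\to\M(C_{n+1})$ and prove the following.

\begin{theo*}[\ref{coro: main}]
The map $s^*:\H^i(C_{n+1},\Z(q))\to\H^i(C_n,\Z(q))$ is always surjective. It is bijective for all $q$ when $n\geq 2$ and $i<\lfloor n/2\rfloor+2$.
\end{theo*}

For $n\geq 3$, the existence of such isomorphisms is the main theorem of Horel's paper \cite{horel}. He compares $C_n$ with a scheme of rational functions by a scanning map, and then transports theorems of Arnol'd and Segal to mixed Tate motives along the Betti realization. This requires the realization to detect connectivity with integral coefficients, which it does not; see \cite[Remark 1.3 and Section 6]{horelpalmer} and the erratum cited there. The argument also uses a description of strata that was later corrected \cite{farbwolfson}.

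Horel and Palmer \cite{horelpalmer} have since obtained two related results over a number field. They prove stability of \'etale motivic cohomology for $i\leq n/2$. They also prove stability of motivic cohomology for $i\leq n/2-1$, with $C_n$ replaced by the stacky quotient of the ordered configuration scheme. We know of no complete proof of the theorem above in the literature.

Horel also states a version for truncations of motives. That version is false in the range he gives. Remark \ref{rem: truncations} contains a counterexample and a corrected statement. His assertions about the scanning map are not considered here.

Let $Q_n$ be the cone of $s$. Our proof has three steps, each of which works directly over $\Z$.
\begin{itemize}
\item[-] Transfers show that $\M(C_{n+1})\cong\M(C_n)\oplus Q_n$ (\ref{prop: splitting}).
\item[-] The cohomology of $Q_n$ with finite coefficients vanishes in degrees less than $(n+1)/2$ (\ref{prop: connectivity}). This is the main step. We stratify all polynomials by their number of simple roots. The strata are families of configuration spaces of punctured lines, and an induction applies to all such families at once.
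\item[-] The motive $Q_n$ is rationally trivial for $n\geq 2$ (\ref{prop: rational}).
\end{itemize}
Apart from the six operations, we import only the vanishing of motivic cohomology with finite coefficients in negative degrees (with purity over $\Z$) and the invariance of rational motives under universal homeomorphisms. No $t$-structure, weight filtration, realization functor or scanning map is needed.

The methods have topological ancestors. Proving stability by compactly supported cohomology and a stratification of symmetric powers goes back to Arnol'd \cite{arnold} and Segal \cite{segal}. Kupers, Miller and Tran \cite{kmt} use strata with prescribed multiple points in this way. The transfer argument is due to Dold \cite{dold} and was applied to configuration spaces by McDuff \cite{mcduff}. The third step is a motivic form of Arnol'd's rational computation. Algebraic stabilization maps that send a point to infinity appear in \cite{horelpalmer} and \cite[Appendix A]{ellenberglandesman}. Ours is defined by the classical formula for specialization, as in \cite{rost}.

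\section{Mixed motives}

All schemes are quasi-projective over $\Z$. We write $\DM(S)$ for the homotopy category of modules over Spitzweck's motivic Eilenberg--MacLane spectrum on $S$. These categories are oriented and have the six operations \cite[Section 10]{spitzweck}, \cite{cisinskideglise}. For $X$ smooth over $\Z$, the motive $\M(X)$ is compact, and its cohomology is Levine's motivic cohomology \cite[Corollary 7.19]{spitzweck}.

For a scheme $\pi:Y\to\Spec(\Z)$, we put $\Gamma_c(Y)=\pi_!\Z(0)\in\DM(\Z)$. This object is contravariant for finite maps. If $K\in\DM(Y)$ and $S\subset Y$ is locally closed, $K_S$ denotes the extension by zero of $K|_S$. Besides base change and the projection and K\"unneth formulas, we use the following standard properties.
\begin{itemize}
\item[-] A closed subscheme $Z\subset Y$ with complement $U$ gives a localization triangle $K_U\to K\to K_Z$, natural in $K$. In particular, nilpotents can be ignored.
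\item[-] If $X$ is smooth of relative dimension $d$ over $\Z$, then $\Gamma_c(X)(d)[2d]\cong\M(X)$. The localization triangle of a smooth pair then becomes its Gysin triangle.
\item[-] If $v:V\to Y$ is a vector bundle of rank $r$, then $v_!v^*K\cong K(-r)[-2r]$.
\end{itemize}

We also need two known theorems.

\begin{theo}\label{theo: homeo}
A finite morphism $Y'\to Y$ that is bijective on geometric points induces an isomorphism $\Gamma_c(Y)\otimes\Q\to\Gamma_c(Y')\otimes\Q$.
\end{theo}

\begin{proof}
Such a morphism is a universal homeomorphism, so \cite[Theorem 2.1.1 and Remark 2.1.2]{elmantokhan} applies.
\end{proof}

\begin{theo}\label{theo: vanishing}
Let $\ell$ and $p$ be primes, possibly equal.
\begin{enumerate}
\item If $X$ is smooth over $\Z[1/\ell]$ or over $\F_p$, then $\H^i(X,\Z/\ell(q))=0$ for $i<0$ and all $q$.
\item For $\iota:\Spec(\F_p)\to\Spec(\Z)$, we have $\iota^!\Z(0)\cong\Z(-1)[-2]$.
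\end{enumerate}
\end{theo}

\begin{proof}
The Zariski complex $\Z/\ell(q)$ is zero for $q<0$. For $q\geq 0$, it is a truncation of the derived direct image of the \'etale sheaf $\mu_\ell^{\otimes q}$ when $\ell$ is invertible \cite{voevodsky,geisser}, and a sheaf placed in degree $q$ in characteristic $\ell$ \cite{geisserlevine}. See \cite[Theorems 3.4 and 3.9]{spitzweck}. This gives (1). For (2), which rests on Levine's localization theorem, see \cite[Section 7]{spitzweck}.
\end{proof}

\begin{defi}
Let $r$ be a real number. We call $M\in\DM(\Z)$ \textbf{$r$-connective} if the group $\Hom(M,\Z/\ell(q)[i])$ is zero for all primes $\ell$, all $q$ and all $i<r$.
\end{defi}

This property is preserved by extensions and Tate twists, and the shift $[1]$ increases $r$ by one.

\begin{lemm}\label{lemm: dimension}
If the fibers of $Y\to\Spec(\Z)$ have dimension at most $d$, then $\Gamma_c(Y)$ is $(-2d)$-connective.
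\end{lemm}

\begin{proof}
Fix $\ell$. By localization, generic smoothness and noetherian induction, we may assume that $Y$ is smooth of relative dimension $e\leq d$ over $\Z[1/\ell]$ or over some $\F_p$. The group $\Hom(\Gamma_c(Y),\Z/\ell(q)[i])$ is $\H^{i+2e}(Y,\Z/\ell(q+e))$ in the first case. It is $\H^{i+2e-2}(Y,\Z/\ell(q+e-1))$ in the second, by Theorem \ref{theo: vanishing}(2). Both vanish for $i<-2d$ by Theorem \ref{theo: vanishing}(1).
\end{proof}

\section{Specialization}

Fix any $E\in\DM(\Z)$, and write $\H(X)=\Hom(\M(X),E)$ for $X$ smooth over $\Z$. Let $D\subset X$ be a divisor that is smooth over $\Z$, and let $t$ be an equation for $D$ in a neighborhood of $D$. Off $D$, the function $t$ is a unit and has a class $\{t\}\in\H^1(-,\Z(1))$. We define
\[\spe_t:\H(X-D)\to\H(D),\qquad \spe_t(\alpha)=\partial(\{t\}\cup\alpha).\]
Here $\partial$ is the residue map of the Gysin triangle, with its sign fixed by $\partial\{t\}=1$.

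\begin{lemm}\label{lemm: specialization}
The map $\spe_t$ has the following properties.
\begin{enumerate}
\item If $\alpha$ extends across $D$, then $\spe_t(\alpha)$ is the restriction to $D$ of the extension.
\item If $w$ is a unit near $D$ and $w|_D=1$, then $\spe_{wt}=\spe_t$.
\item It commutes with pullback along smooth maps and with transfer along finite \'etale maps, $D$ and $t$ being pulled back to the source.
\end{enumerate}
\end{lemm}

\begin{proof}
A cohomology class on $X$, the trace of a smooth map to $X$, and the unit of adjunction of a finite \'etale map to $X$ are morphisms in $\DM(X)$. The localization triangle is natural for such morphisms. Hence $\partial$ commutes with cup product by classes on $X$ (up to the Koszul sign), with smooth pullback and with transfer. Now (1) follows from $\partial\{t\}=1$, (2) from $\{wt\}=\{w\}+\{t\}$ and $\{w|_D\}=0$, and (3) from the projection formula.
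\end{proof}

We need the cone of this map for singular schemes too. Let $t$ be the inverse of the coordinate on $\P^1$, and write $\Z$ for the unit of $\DM(\P^1)$. Let $K\in\DM(\P^1)$ be a cone of the composite
\[\Z_{\{\infty\}}(-1)[-2]\xrightarrow{\ \partial\ }\Z_{\Gm}(-1)[-1]\xrightarrow{\ \{t\}\ }\Z_{\Gm}\longrightarrow\Z_{\A^1},\]
where $\partial$ is the boundary map of the localization triangle for $\infty\in\P^1-\{0\}$.

\begin{defi}
For a scheme $\pi:Y\to\Spec(\Z)$ with a map $u:Y\to\P^1$, we put
\[\Phi(Y)=\pi_!u^*K,\qquad Y^\circ=u^{-1}(\A^1),\qquad Y^\infty=u^{-1}(\infty).\]
\end{defi}

By base change, there is a triangle
\begin{equation}\label{eq: Phi}
\Gamma_c(Y^\infty)(-1)[-2]\to\Gamma_c(Y^\circ)\to\Phi(Y),
\end{equation}
contravariant for finite maps over $\P^1$. By localization, a closed subscheme $Z\subset Y$ gives a triangle
\begin{equation}\label{eq: additivity}
\Phi(Y-Z)\to\Phi(Y)\to\Phi(Z).
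\end{equation}

Suppose that $u$ is smooth and that $Y$ has relative dimension $d$ over $\Z$. Twisting the first map of \eqref{eq: Phi} by $(d)[2d]$ gives a map $\M(Y^\infty)\to\M(Y^\circ)$. By construction, it induces $\spe_{1/u}$ on $\H(-)$. For $Y=\P^1$, this map is an isomorphism by homotopy invariance and Lemma \ref{lemm: specialization}(1). Therefore
\begin{equation}\label{eq: P1}
\Phi(\P^1)=0.
\end{equation}

\section{Configuration spaces and the stabilization map}

Let $P_N\cong\A^N$ be the scheme of monic polynomials of degree $N$. We regard them as binary forms. Let $\bP_N\subset\P^N$ be the open subscheme of forms
\[F=a_Nx^N+a_{N-1}x^{N-1}y+\ldots+a_0y^N,\]
taken up to a scalar, for which $\infty$ is not a multiple root. We map it to $\P^1$ by $u(F)=a_{N-1}/a_N$, with $u=0$ if $N=0$. Then $u(AB)=u(A)+u(B)$ whenever $AB\in\bP_N$. For $N\geq1$, the map $u$ is a linear projection, hence a vector bundle of rank $N-1$, and
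\[\bP_N^\circ=P_N,\qquad \bP_N^\infty=y\cdot P_{N-1}\cong P_{N-1}.\]

Let $\bC_N\subset\bP_N$ be the open subscheme of forms without multiple roots. Then $\bC_{n+1}^\circ=C_{n+1}$ and $\bC_{n+1}^\infty\cong C_n$.

\begin{defi}
The \textbf{stabilization map} $s$ and its cone $Q_n$ are defined by twisting the triangle \eqref{eq: Phi} for $Y=\bC_{n+1}$:
\[\M(C_n)\xrightarrow{\ s\ }\M(C_{n+1})\to Q_n:=\Phi(\bC_{n+1})(n+1)[2n+2].\]
\end{defi}

Thus $s^*=\spe_{1/u}$ is specialization as one root goes to infinity.

\begin{prop}\label{prop: splitting}
The map $s$ has a retraction. Hence $\M(C_{n+1})\cong\M(C_n)\oplus Q_n$.
\end{prop}

\begin{proof}
Let $\bC_{k,N-k}\subset\bC_k\times\bC_{N-k}$ be the scheme of pairs $(A,B)$ with no common root, and let $C_{k,N-k}$ be the part where both forms are monic. The product map $m:(A,B)\mapsto AB$ to $\bC_N$ is finite \'etale, and $\pr:(A,B)\mapsto A$ is smooth. Their restrictions to $C_{k,N-k}$ define
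\[\tau_k^N=m_*\pr^*:\H(C_k)\to\H(C_N).\]
We claim that, for $0\leq k\leq n$,
\begin{equation}\label{eq: Dold}
s^*\tau_k^{n+1}=\tau_k^n+\tau_{k-1}^n s^*,
\end{equation}
the last term being zero when $k=0$.

Let $\alpha\in\H(C_k)$. By Lemma \ref{lemm: specialization}(3), the class $s^*\tau_k^{n+1}\alpha$ is the transfer of $\spe_t(\pr^*\alpha)$, where $t=1/u(AB)$. The divisor $t=0$ in $\bC_{k,n+1-k}$ has two disjoint parts.
\begin{itemize}
\item[-] The part where $\infty$ is a root of $B$ is $C_{k,n-k}$. The class $\pr^*\alpha$ extends across it, so by Lemma \ref{lemm: specialization}(1) this part contributes $\tau_k^n\alpha$.
\item[-] The part where $\infty$ is a root of $A$ is $C_{k-1,n+1-k}$. Near it, $u(B)$ is regular and $t=t_A/(1+t_Au(B))$ with $t_A=1/u(A)$. By Lemma \ref{lemm: specialization}(2) and (3), the class $\pr^*\alpha$ specializes to $\pr^*s^*\alpha$. So this part contributes $\tau_{k-1}^ns^*\alpha$.
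\end{itemize}
This proves \eqref{eq: Dold}. By induction on $k$, the image of $s^*:\H(C_{n+1})\to\H(C_n)$ contains the image of $\tau_k^n$. Since $\tau_n^n=\id$, the map $s^*$ is surjective. Taking $E=\M(C_n)$, a preimage of the identity is a retraction of $s$.
\end{proof}

\subsection*{Punctured lines}

Let $T$ be a scheme and let $R\in\mathcal{O}(T)[x]$ be monic. We think of the roots of $R_\theta$, for $\theta$ a geometric point of $T$, as punctures in the line. We denote by $\bP_N(T,R)$ the scheme $T\times\bP_N$, mapped to $\P^1$ by
\[(\theta,F)\mapsto u(R_\theta F)=u(R_\theta)+u(F).\]
A root of $F$ is called \textbf{free} if it is simple and is not a root of $R_\theta$. In particular, a root at $\infty$ is free. Let $\bC_N(T,R)\subset\bP_N(T,R)$ be the open subscheme where all roots of $F$ are free. For $T=\Spec(\Z)$ and $R=1$ we recover $\bP_N$ and $\bC_N$.

\begin{lemm}\label{lemm: acyclic}
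For $N\geq 1$, we have $\Phi(\bP_N(T,R))=0$.
\end{lemm}

\begin{proof}
The map $\bP_N(T,R)\to T\times\P^1$ is a vector bundle of rank $N-1$, because translation by $u(R)$ is an automorphism of $T\times\P^1$. So $\Phi(\bP_N(T,R))$ is a twist and shift of $\Gamma_c(T)\otimes\Phi(\P^1)$, which vanishes by \eqref{eq: P1}.
\end{proof}

For $0\leq j\leq N$, let $X_j\subset\bP_N(T,R)$ be the locus where $F$ has exactly $N-j$ free roots. Let $T_j\subset T\times P_j$ be the scheme of pairs $(\theta,U)$ such that $U$ has no free root. It is closed, being defined by the condition that $U$ divides $(R_\theta U')^j$. It carries the monic polynomial $RU$.

\begin{lemm}\label{lemm: strata}
Each union $X_0\cup\ldots\cup X_j$ is open in $\bP_N(T,R)$. The map $(\theta,U,G)\mapsto(\theta,UG)$ is an isomorphism of the underlying reduced schemes
\[\bC_{N-j}(T_j,RU)\to X_j\]
over $\P^1$. The fibers of $T_j\to T$ have dimension at most $\lfloor j/2\rfloor$.
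\end{lemm}

\begin{proof}
The free roots form an open subscheme $Z$ of the zero scheme of the universal form $F$, and $Z$ is \'etale and separated over $\bP_N(T,R)$. For such a morphism, the number of geometric points in a fiber is lower semicontinuous, and the morphism is finite if this number is constant \cite[18.2.8]{ega}. The first fact gives the openness.

By the second fact, $Z$ becomes finite \'etale after base change to $X_j$. It is then open and closed in the zero scheme of $F$. So over $X_j$ we have a factorization $F=UG$, where $G$ cuts out $Z$ and $U$ cuts out its complement. The latter avoids $\infty$, so $U$ can be taken monic. This defines a morphism $X_j\to\bC_{N-j}(T_j,RU)$. It is inverse to multiplication on geometric points, and therefore on reduced schemes. Both sides map to $\P^1$ by $u(RUG)$.

Finally, if $(\theta,U)\in T_j$, the roots of $U$ outside the finite set of roots of $R_\theta$ are multiple. There are thus at most $\lfloor j/2\rfloor$ of them, and they determine $U$ up to finitely many choices.
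\end{proof}

\begin{rem}
It matters that $U$ and $G$ are coprime. The usual factorization $f=h^2g$, with $g$ square-free, may exist only over an inseparable extension, as for $f=x^2-a$ over $\F_2(a)$; compare \cite{farbwolfson}. We will use that factorization only with rational coefficients.
\end{rem}

\section{Proof of the main theorem}

We begin with finite coefficients.

\begin{prop}\label{prop: connectivity}
If the fibers of $T\to\Spec(\Z)$ have dimension at most $d$, then $\Phi(\bC_N(T,R))$ is $(-2d-\frac32N)$-connective. In particular, $Q_n$ is $\frac{n+1}{2}$-connective.
\end{prop}

\begin{proof}
We use induction on $N$, for all $T$, $R$ and $d$ at once. For $N=0$, the object is $\Gamma_c(T)$ and Lemma \ref{lemm: dimension} applies.

Let $N\geq 1$ and $r=-2d-\frac32N$. By Lemma \ref{lemm: strata} and the induction hypothesis, for $j\geq1$ the object $\Phi(X_j)$ has connectivity at least
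\[-2\bigl(d+\lfloor j/2\rfloor\bigr)-\tfrac32(N-j)=r+\bigl(\tfrac32j-2\lfloor j/2\rfloor\bigr)\geq r+1.\]
Indeed, the last bracket is $j/2$ for even $j$ and $j/2+1$ for odd $j$. By \eqref{eq: additivity}, the object $\Phi(X_1\cup\ldots\cup X_N)$ is $(r+1)$-connective. By Lemma \ref{lemm: acyclic} and \eqref{eq: additivity} again,
\[\Phi(\bC_N(T,R))=\Phi(X_0)\cong\Phi(X_1\cup\ldots\cup X_N)[-1],\]
which is $r$-connective.

For the last assertion, take $T=\Spec(\Z)$, $R=1$ and $N=n+1$, and note that $2N-\frac32N=N/2$.
\end{proof}

We now turn to rational coefficients. Let $D_n=P_n-C_n$ and $\bD_N=\bP_N-\bC_N$.

\begin{lemm}\label{lemm: discriminant}
For $n\geq 2$, the finite map $\nu_n:\A^1\times P_{n-2}\to D_n$, $(a,f)\mapsto(x-a)^2f$, induces an isomorphism on $\Gamma_c(-)\otimes\Q$.
\end{lemm}

\begin{proof}
Over an algebraically closed field, a monic polynomial is uniquely of the form $h^2g$ with $h$, $g$ monic and $g$ square-free. Let $S_{n,k}\subset P_n$ be the locus where $\deg h=k$. The locus $\deg h\geq k$ is closed, as the image of the finite map $P_k\times P_{n-2k}\to P_n$, $(h,g)\mapsto h^2g$. So the $S_{n,k}$ with $k\geq 1$ stratify $D_n$. By localization, it suffices to prove the assertion over each of them.

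The preimage of $S_{n,k}$ under $\nu_n$ is $\A^1\times S_{n-2,k-1}$, and we have a commutative square
\[\xymatrix@C=3.5em{
\A^1\times P_{k-1}\times C_{n-2k}\ar[r]^-{\mu\times\id}\ar[d]&P_k\times C_{n-2k}\ar[d]\\
\A^1\times S_{n-2,k-1}\ar[r]^-{\nu_n}&S_{n,k}
}\]
with $\mu(a,h)=(x-a)h$. The vertical maps are finite and bijective on geometric points, so Theorem \ref{theo: homeo} applies to them. The map $\mu$ is a finite map of degree $k$ from $\A^k$ to $\A^k$. It acts on $\Gamma_c(\A^k)=\Z(-k)[-2k]$ by an integer, and this integer is $k$, as one sees by pushing forward the fundamental class. Hence the top map is also a rational isomorphism on $\Gamma_c$, and so is the bottom map.
\end{proof}

\begin{prop}\label{prop: rational}
For $n\geq 2$, we have $Q_n\otimes\Q=0$.
\end{prop}

\begin{proof}
Consider the finite map over $\P^1$
\[\bP_{n-1}(\A^1,(x-a)^2)\to\bD_{n+1},\qquad (a,F)\mapsto(x-ay)^2F.\]
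It restricts to $\nu_{n+1}$ over $\A^1$ and to $\nu_n$ over $\infty$. By Lemma \ref{lemm: discriminant} and \eqref{eq: Phi}, it induces an isomorphism on $\Phi(-)\otimes\Q$. By Lemma \ref{lemm: acyclic}, the functor $\Phi$ vanishes on its source, since $n-1\geq1$. Thus $\Phi(\bD_{n+1})\otimes\Q=0$. The same lemma gives $\Phi(\bP_{n+1})=0$, and we conclude by \eqref{eq: additivity}.
\end{proof}

\begin{coro}\label{coro: main}
The map $s^*:\H^i(C_{n+1},\Z(q))\to\H^i(C_n,\Z(q))$ is split surjective for all $n$, $i$ and $q$. It is an isomorphism when $n\geq 2$ and $i<\lfloor n/2\rfloor+2$.
\end{coro}

\begin{proof}
By Proposition \ref{prop: splitting}, the map is split surjective with kernel $\Hom(Q_n,\Z(q)[i])$. For $n\geq 2$, this is a torsion group, because $Q_n$ is compact and $Q_n\otimes\Q=0$. For a prime $\ell$, its subgroup of elements killed by $\ell$ is a quotient of $\Hom(Q_n,\Z/\ell(q)[i-1])$. If $i<\lfloor n/2\rfloor+2$, then $i-1<(n+1)/2$, and this last group vanishes by Proposition \ref{prop: connectivity}.
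\end{proof}

\begin{rem}
The formulation in \cite[Corollary 6.6]{horel} also includes the degrees $i<n$ for $n=0$ and $n=1$. The case $n=0$ is homotopy invariance. For $n=1$, the kernel of $s^*$ is torsion-free for $i\leq 0$ by the argument above. Lemma \ref{lemm: discriminant} gives $Q_1\otimes\Q\cong\Q(1)[1]$, so the kernel embeds in $\H^{i-1}(\Spec(\Z),\Q(q-1))$. This group is zero for $i\leq0$ by Borel's computation of $K_*(\Z)\otimes\Q$ \cite{borel}.
\end{rem}

\begin{rem}\label{rem: truncations}
Theorem 6.5 of \cite{horel} asserts that $t_{<r}\M(C_n)\cong t_{<r}\M(C_{n+1})$ for $n\geq 3$ and $r=\lfloor n/2\rfloor+2$. This cannot hold for any truncation functors compatible with the Betti realization. For $n=3$ it would identify $\H_2(B_3,\Z)=0$ with $\H_2(B_4,\Z)=\Z/2$.

The statement becomes true for $r=\lfloor n/2\rfloor+1$, in the following form. The truncation $t_{<r}M$ is meant to corepresent $\Hom(M,-)$ on the category of finite iterated extensions of objects $A(q)[i]$, with $A$ a finitely generated abelian group and $i<r$. Let $E$ be such an extension and let $n\geq2$. Proposition \ref{prop: connectivity} and Corollary \ref{coro: main} give $\Hom(Q_n,E)=0$. By Proposition \ref{prop: splitting}, the map
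\[s^*:\Hom(\M(C_{n+1}),E)\to\Hom(\M(C_n),E)\]
is therefore bijective.
\end{rem}

\end{document}
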